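# Exact range of block entanglement in the XY model with staggered Dzyaloshinskii-Moriya interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two end blocks, of $\ell$ spins each, of the open XY chain with staggered Dzyaloshinskii-Moriya (DM) interaction and odd length $N$. We prove that their ground-state entanglement disappears exactly at a length proportional to $\ell$, and we find the coefficient in closed form. The threshold is $2a\xi\ell$ in the Néel states and $4a\xi\ell$ in the parity eigenstates, up to a logarithmic error. Here $\xi$ is the correlation length and $\cosh a=e^{2/\xi}$. Symmetry breaking therefore halves the threshold, and the coefficient diverges as $\xi^{1/2}$ at the quantum phase transition. For the first and last thirds of the chain, the negativity in a parity eigenstate is $e^{-\ell/\xi}/\sqrt{1+\ell/\xi}$ up to constant factors, uniformly up to the critical point. The quantum renormalization group thus gives the correct exponent $\nu=1$, but overestimates the decay rate by a factor of four and misses the threshold.

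## I. INTRODUCTION

Entanglement between separated parts of a many-body system is a sensitive probe of a quantum phase transition (QPT) [1,2]. Unlike a correlation function, it can vanish identically beyond a finite distance. For single spins this distance follows from a few correlators. For blocks it is much harder to find, because the reduced state is mixed and its dimension grows exponentially.

The quantum renormalization group (QRG) avoids this difficulty by replacing each block with one effective spin [3]. Ma and Kong [4] applied it to the XY chain with staggered DM interaction. They represented the chain by an open three-site chain and computed the concurrence between its first and last thirds. They found two limiting values, and a derivative growing as $N^{0.98}$, whose exponent they identified with $1/\nu$. Other quantum correlations have since been treated in the same way [5]. The error of this truncation is not controlled.

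Without truncation, most results on separated blocks are numerical. Wichterich *et al.* [6] computed the negativity of the end blocks of critical open XY chains. Javanmard *et al.* [7] observed a sharp threshold distance for small blocks in the Ising chain, and similar thresholds occur for lattice scalar fields [8]. Semi-infinite regions of massive theories have been treated by replicas [9]. Recently Ferydouni, Jackson and Scalet [10] proved that finite regions in translation-invariant gapped ground states become separable at a finite distance. They also showed that a distance independent of the region sizes forces a matrix product form. Their bound involves the smallest nonzero eigenvalues of the reduced states and does not determine the growth with block size. The effect of symmetry breaking has been examined for pairs of spins [11].

In this paper we determine that growth for the model of Ref. [4], with matching upper and lower bounds. To our knowledge, this is the first asymptotically exact threshold for a gapped spin chain whose ground state is not a matrix product state of bounded bond dimension. Section II expresses the block correlations through polynomials. Section III states and proves the results, and Sec. IV concludes.

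## II. FERMION REPRESENTATION OF THE MODEL

On an open chain of $N=2n-1$ sites the Hamiltonian is

$$
H_0=\frac J4\sum_{j=1}^{N-1}\left[(1+\gamma)\sigma_j^x\sigma_{j+1}^x+(1-\gamma)\sigma_j^y\sigma_{j+1}^y+(-1)^jD(\sigma_j^x\sigma_{j+1}^y-\sigma_j^y\sigma_{j+1}^x)\right],\tag{1}
$$

with $J\neq0$. A bond equals $\frac J2[(1+i(-1)^jD)\sigma_j^+\sigma_{j+1}^-+\gamma\sigma_j^+\sigma_{j+1}^+]+\text{H.c.}$ The canting rotation [12] $\sigma_j^+\to e^{-i(-1)^j(\arctan D)/2}\sigma_j^+$ changes the first coefficient into $d=\sqrt{1+D^2}$ and leaves the second unchanged. Further one-site rotations and a positive rescaling give

$$
H=-\sum_{j=1}^{N-1}(\sigma_j^x\sigma_{j+1}^x+k\,\sigma_j^y\sigma_{j+1}^y),\qquad k=\frac{\big|d-|\gamma|\big|}{d+|\gamma|}.\tag{2}
$$

These operations preserve entanglement, and they preserve the parity $P=\prod_j\sigma_j^z$ up to a sign. The critical point is $k=1$, that is, $\gamma=0$ or $\infty$. The points $\gamma=\pm d$ are classical Ising points. For $0<k\le1$ we define

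$$
\eta_0=\ln\frac1k,\qquad \xi=\frac2{\eta_0},\qquad a=\operatorname{arccosh}\frac1k,\qquad \delta=1-k^2 .\tag{3}
$$

After two misprints are corrected, the QRG equations of Ref. [4] read $\gamma'=\gamma(3d^2+\gamma^2)/(d^2+3\gamma^2)$ and $C_{13}=\frac12-|\gamma|d/(d^2+\gamma^2)$. Equivalently, $k'=k^3$ and $C_{13}=k^2/(1+k^2)$. For $N=3\ell$ a power of three, the QRG prediction is therefore

$$
C_{13}=\left(1+e^{4\ell/\xi}\right)^{-1},\tag{4}
$$

and the negativity of the two effective spins is of the same order.

We now use the standard fermion solution [13]. Let $c_j^1$ be $\pm\sigma_j^x\prod_{m<j}\sigma_m^z$ for odd $j$ and $\pm\sigma_j^y\prod_{m<j}\sigma_m^z$ for even $j$. Define $c_j^2$ with $x$ and $y$ exchanged. With suitable signs,

$$
H=i\sum_{s=1,2}\sum_jt_j^sc_j^sc_{j+1}^s,\qquad t^1=(k,1,\dots,k,1),\quad t^2=(1,k,\dots,1,k).
$$

Write $c(f)=\sum f_j^sc_j^s$. Then $[H,c(f)]=2c(hf)$, where on each Majorana chain $he_j=-it_je_{j+1}+it_{j-1}e_{j-1}$. On the even sites $h^2$ is a uniform tridiagonal matrix. Hence each chain has the eigenvalues $0$ and $\pm E_j$, with

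$$
E_j^2=1+k^2+2k\cos\theta_j,\qquad \theta_j=\pi j/n,\quad 1\le j\le n-1 .
$$

The eigenvector of $\pm E_j$ has weight $t^2w_j$ on an end site, where $t\in\{k,1\}$ is the end coupling and $w_j=\sin^2\theta_j/(nE_j^2)$. Note that

$$
w_j\le 1/n,\qquad E_j^2\ge\delta^2/4+4k(1-j/n)^2 .\tag{5}
$$

The zero mode $z_L$ of chain 1 has components $k^jz_0$ on the sites $2j+1$, with $z_0^2=\delta/(1-k^{2n})$ (or $1/n$ at $k=1$). The zero mode $z_R$ of chain 2 is its mirror image. Put $Z_{L,R}=c(z_{L,R})$, and for any linear operator $G=c(g)$ put $\tilde G=iGP$.

The ground space is two-dimensional, and on it $P=\pm iZ_LZ_R$. We fix the sign of $z_R$ so that $\tilde Z_R=Z_L$ there. The *Néel states* $\Omega_\pm$ are the ground states with $Z_L=\pm1$. The *parity eigenstates* $\Omega$ are their equal-weight superpositions with $P=\pm1$, and these are the states used in Ref. [4]. They obey Wick's rule, with

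$$
\langle c(f)c(g)\rangle=f^T(1+\operatorname{sgn}h)g\pm i\,[z_L(f)z_R(g)-z_R(f)z_L(g)],\tag{6}
$$

where $z(f)=z^Tf$. Their equal mixture $\omega_0$ is also quasi-free, with the last term omitted. If $\Pi_+$ projects on the positive spectrum of $h$, then

$$
\|c(f)\Omega\|^2=Q(f)+|z_L(f)\pm iz_R(f)|^2,\qquad Q(f)=2\|\Pi_+f\|^2 .\tag{7}
$$

Let $A$ and $B$ be the first and last $\ell$ sites, with $N>2\ell$. Let $V_A$ and $V_B$ be the spaces of vectors supported there. The spin algebra of $A$ is generated by the $c(f)$ with $f\in V_A$, and that of $B$ by the $\tilde c(g)$ with $g\in V_B$. In a parity eigenstate the reduced state is therefore

$$
O_A\otimes O_B\mapsto(\pm i)^{|O_B|}\langle O_AO_B\rangle ,\tag{8}
$$

where $O_A,O_B$ are monomials in the $c$'s and $|O|\in\{0,1\}$ is the parity of the degree.

Within one chain, the vectors in $A$ and $B$ are $f=p(h)e_1$ and $g=q(h)e_N$, where $p,q$ are polynomials of degree less than $\ell$. The vector $f$ is real exactly when $p(iy)$ is real for real $y$. Moreover,

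$$
Q(f)=2t^2\|p\|^2,\qquad \|p\|^2=\sum_jw_j|p(E_j)|^2 .
$$

Define $\eta(E)$ by $2k\cosh\eta=1+k^2-E^2$ with $\operatorname{Re}\eta>0$. Cramer's rule gives

$$
R(E)=e_1^T(E-h)^{-1}e_N=\frac{\sinh\eta}{E\sinh n\eta}.
$$

Since $h^T=-h$, the quantity $f^T\operatorname{sgn}(h)g$ is the sum of the residues of $p(-E)q(E)R(E)$ at positive $E$, minus the sum at negative $E$. Moving both contours to the imaginary axis gives $f^T\operatorname{sgn}(h)g=iS(p,q)$, where

$$
S(p,q)=\frac1\pi\int_0^\infty\left[p(-iy)q(iy)-p(iy)q(-iy)\right]W(y)\frac{dy}y,\qquad W=\frac{\sinh\eta}{\sinh n\eta}.\tag{9}
$$

Here and in later integrals $\eta=\eta(iy)$, so that

$$
y^2=2k(\cosh\eta-\cosh\eta_0)\ge\delta(\eta-\eta_0).\tag{10}
$$

## III. ENTANGLEMENT ANALYSIS

Let $\rho$ be the state of $A\cup B$ and $\rho^\Gamma$ its partial transpose. The negativity $\mathcal N$ is the absolute value of the sum of the negative eigenvalues of $\rho^\Gamma$. If $\mathcal N>0$, the state is entangled [14].

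**Theorem 1.** There is an absolute constant $C$ with the following property. Let $0<k<1$, $\ell\ge1$, and let $N>2\ell$ be odd. Put

$$
N_*=2a\xi\ell=\frac{4\operatorname{arccosh}(1/k)}{\ln(1/k)}\,\ell,\qquad L=\frac{2+a\ell}k,\qquad \Delta=C\xi\ln L .\tag{11}
$$

(a) If $N\le N_*-\Delta$, then $\mathcal N>0$ in every ground state. If $N\ge N_*+\Delta$, then $\rho$ is separable in the Néel states.

(b) In the parity eigenstates, $\mathcal N>0$ if $N\le2N_*-\Delta$, and $\rho$ is separable if $N\ge2N_*+\Delta$.

**Theorem 2.** Fix $k_0\in(0,1)$. For $k_0\le k\le1$, $N=3\ell$ and all odd $\ell\ge\ell_0$, the parity eigenstates satisfy

$$
C^{-1}\frac{e^{-\ell/\xi}}{\sqrt{1+\ell/\xi}}\le\mathcal N\le C\frac{e^{-\ell/\xi}}{\sqrt{1+\ell/\xi}},\tag{12}
$$

where $C$ and $\ell_0$ depend only on $k_0$.

In the proof of Theorem 1 we write $u=a\ell$ and $v=n\eta_0=(N+1)/\xi$. The notation $X\lesssim Y$ means $X\le L^CY$ with an absolute constant $C$. Since $\eta_0\le\ln L$, we must show that the thresholds are $v=2u+O(\ln L)$ and $v=4u+O(\ln L)$.

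### A. Criteria for entanglement and separability

Suppose that $\rho^\Gamma\ge0$, and let $X_i$ act on $A$ and $Y_i$ on $B$. The Cauchy–Schwarz inequality for $\rho^\Gamma$, applied to $X_i\otimes\bar Y_i$, gives the known condition [15]

$$
|\langle X_1^\dagger X_2\,Y_2^\dagger Y_1\rangle|^2\le\langle X_1^\dagger X_1\,Y_1^\dagger Y_1\rangle\langle X_2^\dagger X_2\,Y_2^\dagger Y_2\rangle .\tag{13}
$$

For separability we use an expansion. Given a real linear form $\phi$, let $\partial_\phi O=\frac12[c(\phi)O-(-1)^{|O|}Oc(\phi)]$. This is the antiderivation with $\partial_\phi c(f)=\phi(f)$, and its norm is at most $|\phi|$. Suppose two functionals obey Wick's rule and their two-point functions differ by $i\sum_j\lambda_j(\phi_j\otimes\psi_j-\psi_j\otimes\phi_j)$. Collecting the additional contractions gives

$$
\omega=\omega'\circ\prod_j\left(1+i\lambda_j\partial_{\psi_j}\partial_{\phi_j}\right).\tag{14}
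$$

The next lemma absorbs weak correlations into a product state, as in Refs. [10,16]. It measures them on one-particle vectors, and it allows one almost perfect correlation.

**Lemma.** Let $\omega$ obey Wick's rule on the Clifford algebra of $V_A\oplus V_B$, and let its restrictions $\omega_A,\omega_B$ be states. Assume that

$$
\omega(c(f)c(g))=i\lambda_0\phi_0(f)\psi_0(g)+iT(f,g)\qquad(f\in V_A,\ g\in V_B),
$$

with real forms $\phi_0,\psi_0$. Assume also that, for all complex $f$ and $g$,

$$
\omega(c(f)^\dagger c(f))\ge|\phi_0(f)|^2+Q_A(f),\qquad \omega(c(g)^\dagger c(g))\ge|\psi_0(g)|^2+Q_B(g),
$$

where $Q_A,Q_B$ are nonnegative Hermitian forms. Let $T$ be a sum or integral of products $\phi\otimes\psi$ of real forms with $\sum\|\phi\|\|\psi\|\le\mu$, the norms being dual to $Q_A^{1/2}$ and $Q_B^{1/2}$. If $0\le\lambda_0\le1-4\mu$, then the functional (8) built from $\omega$ is a separable state.

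*Proof.* The dual norms are Euclidean on real forms. A singular value decomposition gives $T=\sum_{j\ge1}\lambda_j\phi_j\otimes\psi_j$, with orthonormal real forms, $\lambda_j\ge0$ and $\sum\lambda_j\le\mu$. Splitting complex coefficients into real and imaginary parts shows that $\sum_{j\ge1}|\phi_j(f)|^2\le2Q_A(f)$, and likewise on $B$. For $j\ge1$, divide the forms by $\sqrt2$ and double $\lambda_j$. Then

$$
\sum_{j\ge0}|\phi_j(f)|^2\le\omega(c(f)^\dagger c(f)),\qquad\prod_{j\ge0}(1+\lambda_j)\le2(1-2\mu)e^{2\mu}\le2 .\tag{15}
$$

Adjoin Majorana operators $b_j$ to $A$, with $\langle c(f)b_j\rangle=i\phi_j(f)$ and $\langle b_ib_j\rangle=\delta_{ij}$. By (15) the enlarged two-point function is positive, so it defines a quasi-free state [17]. For a set $I$ of indices, let $b_I=\prod_{j\in I}b_j$ and let $\partial_I$ be the corresponding product of antiderivations. Wick's rule shows that $\omega_A(\partial_IO)$ equals $\langle Ob_I\rangle$ up to a phase depending only on $I$.

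In the cyclic representation of the enlarged state, let $\hat P$ be the parity operator that fixes the cyclic vector. A phase multiple of $b_I\hat P^{|I|}$ is a Hermitian unitary commuting with every $c(f)$. Hence a phase multiple $\omega_A^I$ of $\omega_A\circ\partial_I$ is Hermitian and satisfies $\omega_A\pm\omega_A^I\ge0$. The same holds on $B$.

By (14), the functional (8) equals $\sum_I\epsilon_I\lambda_I\,\omega_A^I\otimes\omega_B^I$, where $\lambda_I=\prod_{j\in I}\lambda_j$ and the $\epsilon_I$ are phases. The functional (8) is Hermitian, so each $\epsilon_I$ may be replaced by its real part. The sum can then be written as

$$
\Big(1-\sum_{I\ne\emptyset}\lambda_I\Big)\omega_A\otimes\omega_B+\frac12\sum_{I\ne\emptyset}\sum_\pm\lambda_I(\omega_A\pm\epsilon_I\omega_A^I)\otimes(\omega_B\pm\omega_B^I).
$$

By (15), this is a nonnegative combination of products of positive functionals. ∎

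### B. Entanglement below the thresholds

Here $0<v\le4u-C\ln L$ with $C$ large. Since $a\le\ln L$, this implies $u\ge3a+3$. With the Chebyshev polynomial $T_M$, take

$$
p(E)=\left[\frac{T_M(X)-1}{X-1}\right]^3,\qquad X=\frac{1-E}k,\qquad M=\lfloor\ell/3\rfloor .
$$

The polynomials $p$, $p_1=Ep$ and $p_2=E^2p$ have degree less than $\ell$.

On the band $[1-k,1+k]$ the bracket lies between $0$ and $\min\{M^2,2/(1-X)\}$. Also $E=1-k+k(1-X)$ and $1-k\le a^2$. Hence $|p(E)|\lesssim E^{-3}$ on the band. Using (5) to bound the sums by integrals, and $T_M(1/k)=\cosh Ma$ at $E=0$, we obtain

$$
\|E^ip\|^2\lesssim\delta^{2i-5}\quad(i=0,1,2),\qquad p(0)\gtrsim e^u\delta^{-3}.\tag{16}
$$

All zeros of $p$ are real, so $|p(iy)|\ge p(0)$. For $y\le\sqrt{\delta/n}$, Eq. (10) gives $W\ge\delta e^{-v-1}$. Moreover $n\le8u/\delta$. Thus

$$
|S(p_1,p_2)|=\frac2\pi\int_0^\infty y^2|p(iy)|^2W\,dy\gtrsim p(0)^2\delta^4e^{-v},\tag{17}
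$$

and therefore

$$
\tau\equiv\frac{|S(p_1,p_2)|}{2\|p_1\|\|p_2\|}\gtrsim e^{2u-v}.\tag{18}
$$

*Arbitrary ground states.* On chain $s$ put $F_s=c(p_1(h)e_1)$ and $G_s=c(p_2(h)e_N)$. These operators contain no zero modes, so their correlations are the same in all ground states. In (13) choose $X_2=F_1F_2$, $Y_1=G_1G_2=\tilde G_1\tilde G_2$ and $X_1=Y_2=1$. The two chains factorize, and (13) requires $\tau\le1$. By (18) this fails for $v\le2u-C\ln L$, which proves the first half of (a).

*Parity eigenstates.* Let $F$ be the multiple of $c(p(h)e_1)$ on chain 1 whose zero-mode part is $Z_L$. Let $G$ be the multiple of $c(p(h)e_N)$ on chain 2 whose zero-mode part is $Z_R$. By (16) and $z_0^2\ge\delta$,

$$
\varepsilon\equiv\|(F-Z_L)\Omega\|=\|(G-Z_R)\Omega\|\lesssim e^{-u},
$$

and in particular $\varepsilon\le1$. The operators $1\pm F$ and $1\pm\tilde G$ thus select one Néel component of $\Omega$ with exponential accuracy. In (13) choose

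$$
X_1=1+F,\quad X_2=F_1(1-F)+\langle F_1F\rangle,\quad Y_1=\tilde G_1(1-\tilde G),\quad Y_2=1+\tilde G .
$$

Define $\Phi=(1+F)(1+\tilde G)\Omega$ and $\Psi=(1-F)(1+\tilde G)\Omega$. Denote the quasiparticle creation parts of $F_1,G_1$ by $F_1^+,G_1^+$.

Three facts simplify the calculation. The constant in $X_2$ gives $X_2\Omega=F_1^+(1-F)\Omega$. The operator $\tilde G$ commutes with all operators of chain 1. Finally, $\langle G_1F\rangle=0$, because $S(p,E^2p)=0$ by (9); hence the annihilation part of $G_1$ kills $\Phi$ and $\Psi$. It follows that

$$
\begin{aligned}
X_1Y_1\Omega&=\pm iG_1^+\Psi, & X_2Y_2\Omega&=F_1^+\Psi,\\
X_1Y_2\Omega&=\Phi, & X_2Y_1\Omega&=\mp i\left(G_1^+F_1^++\langle G_1F_1\rangle\right)\Phi .
\end{aligned}
$$

The vector $\Phi$ contains at most one quasiparticle of chain 1, so it is orthogonal to $G_1^+F_1^+\Phi$. Its ground-space component is $2(1+Z_L)\Omega$, so $\|\Phi\|^2\ge8$. Since $(1-Z_L)(1+\tilde Z_R)\Omega=0$, we have $\|\Psi\|\le4\varepsilon+\varepsilon^2\le5\varepsilon$. Condition (13) therefore requires

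$$
8|\langle G_1F_1\rangle|\le25\varepsilon^2\|F_1\Omega\|\|G_1\Omega\|,
$$

and hence $8\tau\le25\varepsilon^2$. By (18) this fails for $v\le4u-C\ln L$, which proves the first half of (b).

### C. Separability above the thresholds

Now assume $v\ge2u+C\ln L$ with $C$ large. We must bound the values of an *arbitrary* polynomial $p$ of degree less than $\ell$ by $\|p\|$. We start with the $n\to\infty$ form of the norm,

$$
\|p\|_*^2=\frac1\pi\int_0^\pi|p(E)|^2\frac{\sin^2\theta}{E^2}\,d\theta,\qquad E^2=1+k^2+2k\cos\theta,\quad E>0,
$$

and use Szegő's method [18].

Write $E=1-k(\zeta+\zeta^{-1})/2$ with $|\zeta|=e^{-\kappa(E)}\le1$. Then

$$
\cosh\kappa(E)=\frac{|E-1+k|+|E-1-k|}{2k},\qquad \cosh\kappa(iy)=e^{(\eta+\eta_0)/2},\tag{19}
$$

and $\kappa(0)=a$. On the circle $\zeta=e^{i\vartheta}$ we have $E\le|1-e^{-a}\zeta|^2$ and

$$
\frac{\sin^2\theta}{E^2}|d\theta|=\frac{\sqrt{(E+1-k)(E+1+k)}}{2E}\sin^2\vartheta\,|d\vartheta|\ge\frac{\sin^2\vartheta}{2\sqrt E}|d\vartheta| .
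$$

Thus $\zeta^\ell p(E)(1-\zeta^2)(1-e^{-a}\zeta)^{-1/2}$ is analytic in the unit disc, with squared Hardy norm at most $8\|p\|_*^2$. Consequently

$$
|p(E)|^2\le\frac{8e^{2\ell\kappa(E)}|1-e^{-a}\zeta|}{|1-\zeta^2|^2(1-|\zeta|^2)}\|p\|_*^2 .\tag{20}
$$

Consider the disc $|E-iy|\le\delta/(4+2u)$. Since $\sqrt\delta=k\sinh a\le a$, Eq. (19) gives $\ell\kappa(E)\le\ell\kappa(iy)+\frac12$ and $\cosh\kappa(E)\ge1+\delta/4$ there. In particular $1-|\zeta|\gtrsim\sqrt\delta$. We also have $\operatorname{Re}\zeta>0$ and $|1-e^{-a}\zeta|\le|1-\zeta|+\sqrt\delta$. So (20) gives $|p(E)|\lesssim\delta^{-1/2}e^{\ell\kappa(iy)}\|p\|_*$ on the disc.

Define the real forms

$$
m_y(p)=\frac{p(iy)+p(-iy)}2,\qquad d_y(p)=\frac{p(iy)-p(-iy)}{2y}.
$$

Cauchy's estimate for $p'$ and the monotonicity of $\kappa(iy)$ in $|y|$ yield

$$
|m_y(p)|\lesssim\delta^{-1/2}e^{\ell\kappa(iy)}\|p\|_*,\qquad|d_y(p)|\lesssim\delta^{-3/2}e^{\ell\kappa(iy)}\|p\|_* .\tag{21}
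$$

Next we integrate over $y$. By (19), $d(2\ell\kappa)/d\eta=\ell\coth\kappa\le\ell\coth a$. This is at most $n/2$, because $v\ge2u$ and $\eta_0=\ln\cosh a\le a\tanh a$. Put $s=\eta-\eta_0$. We have $dy=k\sinh\eta\,ds/y$, $\sinh\eta\le(\delta+s)e^s/k$ and $n\ge\max(8,2k/\delta)$. With (10), this gives

$$
\int_0^\infty e^{2\ell\kappa(iy)}W\,dy\lesssim\frac{e^{2u-v}}{\sqrt\delta}\int_0^\infty\frac{(\delta+s)^2}{\sqrt s}e^{-ns/4}ds\lesssim\delta^2e^{2u-v}.\tag{22}
$$

We can now return to the finite chain. The sum

$$
\sum_j\frac{w_jE_j^2}{E_j^2-E^2}=\frac{\sinh(n-1)\eta}{2k\sinh n\eta}
$$

tends to $e^{-\eta}/2k$ as $n\to\infty$. Subtracting the two expressions gives

$$
\|p\|^2-\|p\|_*^2=\frac1{2\pi ik}\oint p(E)\overline{p(\bar E)}\,e^{-n\eta}R(E)\,dE ,
$$

where the contour surrounds the positive band. Move it to the imaginary axis. The principal value is bounded by $\frac2{\pi k}\int_0^\infty|m_y(p)d_y(p)|W\,dy$, and the half residue at zero by $|p(0)|^2W(0)/2k$. By (21), (22) and $W(0)\lesssim\delta e^{-v}$, both are $\lesssim e^{2u-v}\|p\|_*^2$. Hence $\|p\|^2\ge\frac12\|p\|_*^2$, and (21) holds with $\|p\|$ in place of $\|p\|_*$.

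This has two consequences. First, Eq. (9) reads

$$
S=\frac2\pi\int_0^\infty(m_y\otimes d_y-d_y\otimes m_y)\,W\,dy .
$$

So on each chain $S$ is an integral of products of real forms, with total weight $\lesssim e^{2u-v}$ in the norms dual to $Q^{1/2}$. Second, $z_0^2\lesssim\delta$, so there is $K\ge1$ with $K\lesssim e^{2u}$ such that on $A$

$$
|z_L(f)|^2\le KQ(f),\qquad|z_R(f)|^2\le Ke^{-2v}Q(f).\tag{23}
$$

The mirror inequalities hold on $B$. Below, $S_{\rm tot}$ denotes the sum of $S$ over the two chains.

*Parity eigenstates.* Let $v\ge4u+C\ln L$. By (7) and (23), on $A$

$$
\|c(f)\Omega\|^2\ge(1-2Ke^{-v})Q(f)+|z_L(f)|^2\ge\Big(1+\frac1{3K}\Big)|z_L(f)|^2+\frac13Q(f),
$$

and similarly on $B$. Apply the Lemma with $Q_A=Q_B=Q/3$ and

$$
\lambda_0=\frac{3K}{3K+1},\qquad\phi_0=\frac{z_L}{\sqrt{\lambda_0}},\qquad\psi_0=\pm\frac{z_R}{\sqrt{\lambda_0}},\qquad T=S_{\rm tot}\mp z_R\otimes z_L .
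$$

Here $\mu\lesssim e^{2u-v}$, while $1-\lambda_0\gtrsim e^{-2u}$. Thus $4\mu\le1-\lambda_0$, which completes the proof of (b).

*Néel states.* These are not quasi-free, so we adjoin two Majorana operators $\chi_A,\chi_B$. Let $\hat\Omega$ be the quasiparticle vacuum with $iZ_L\chi_A=iZ_R\chi_B=1$. It is quasi-free, and it restricts to $\omega_0$ on the original operators.

Represent the generators $c(f)$ of $A$ by $ic(f)\chi_A$, and the generators $\tilde c(g)$ of $B$ by $ic(g)\chi_B$. This representation reproduces the state $\Omega_+$. Indeed, take monomials with parities $\alpha=|O_A|$ and $\beta=|O_B|$. In $\Omega_+$ we may insert $Z_L^\alpha\tilde Z_R^\beta=1$ on the right. In $\hat\Omega$ we may use $i\chi_{A,B}\hat\Omega=Z_{L,R}\hat\Omega$. Both expectation values become

$$
(-1)^{\alpha\beta}\,\omega_0(O_AO_BZ_L^\alpha Z_R^\beta).
$$

It therefore suffices to apply the Lemma to $\hat\Omega$, with $\chi_A$ added to $A$ and $\chi_B$ to $B$, and then to restrict to even operators.

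Take $\lambda_0=0$ and $\phi_0=\psi_0=0$. For $c(f)+s\chi_A$ and $c(g)+s'\chi_B$ we find

$$
Q_A(f,s)=Q(f)+|z_L(f)-is|^2+|z_R(f)|^2,\qquad T=S_{\rm tot}+s\,z_L(g)-z_R(f)\,s',
$$

and $Q_B$ is the mirror image of $Q_A$. By (23), the forms $s$ and $s'$ have norm at most $1+\sqrt K$. The forms $z_R(f)$ and $z_L(g)$ have norm at most $\sqrt K e^{-v}$. Hence $\mu\lesssim e^{2u-v}$, and $4\mu\le1$ for $v\ge2u+C\ln L$. The state $\Omega_-$ follows by the local unitary $P$. This completes the proof of Theorem 1. ∎

### D. Three equal blocks

We now prove Theorem 2. Put $x=\ell/\xi$. Constants in this subsection may depend on $k_0$, and $\asymp$ denotes equality up to such constants.

We use $\operatorname{sgn}h=\frac2\pi\int_0^\infty h(h^2+y^2)^{-1}dy$ on chain 1; chain 2 is its mirror image. On the even sites $2i$ and $2j$, the inverse of $h^2+y^2$ is the symmetric matrix

$$
\mathcal G_{ij}=\frac{\sinh i\eta\,\sinh(n-j)\eta}{k\sinh\eta\,\sinh n\eta}\qquad(0\le i\le j\le n).
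$$

The element of $h(h^2+y^2)^{-1}$ between sites $2i$ and $2j+1$ is the imaginary unit times $M_{ij}=\mathcal G_{ij}-k\mathcal G_{i,j+1}$. Elements between sites of equal parity vanish. Thus the $A$–$B$ part consists of two blocks of rank one.

Since $|1-ke^{\pm\eta}|\le2\sinh\eta$ and $ke^\eta\ge1$, the explicit formula gives

$$
|M_{ij}|\le\frac2ke^{-|i-j|\eta},\qquad M_{ij}\ge C^{-1}e^{-(j-i+1)\eta}\quad\text{if }\ \xi/2\le i\le j<n .\tag{24}
$$

For $s=\eta-\eta_0$, Eq. (10) reads $y^2=4k\sinh(s/2)\sinh(\eta_0+s/2)$. This lies between $C^{-1}s(\eta_0+s)$ and $Cs(\eta_0+s)e^s$. Integration by parts then gives

$$
\int_0^\infty e^{-r\eta/2}dy\asymp\frac{e^{-r/\xi}}r\sqrt{1+r/\xi}\qquad(r\ge3).\tag{25}
$$

*Upper bound.* Between $A$ and $B$ we have $|i-j|\ge\ell/2$. By (24), each rank-one block has trace norm at most $C\min(\ell,\xi)e^{-\ell\eta/2}$. By (25), the $A$–$B$ block of $\operatorname{sgn}h$ has trace norm at most $Ce^{-x}/\sqrt{1+x}$.

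Let $\omega'$ have the marginals of $\omega_0$ and the cross correlation $\pm iz_L(f)z_R(g)$. It is separable by the Lemma with $\lambda_0=1$ and $\mu=0$. It differs from (6) by the block just estimated and by terms containing $z_R|_A$ or $z_L|_B$, whose norms are at most $e^{-2x}$. Hence (14) holds with unit forms, each supported in $A$ or in $B$, and

$$
\sum_j|\lambda_j|\le Ce^{-x}/\sqrt{1+x}.
$$

Under the identification (8), each $\partial_{\psi_j}\partial_{\phi_j}$ is a product of maps of norm at most one on $A$ and on $B$. So $\omega-\omega'$ is a combination of product functionals of total norm at most $e^{\sum|\lambda_j|}-1$. Partial transposition preserves the norm of a product functional. This proves the upper bound in (12).

*Lower bound for large $x$.* Let $X_0=c(f_0)$ and $Y_0=\tilde c(g_0)$, where $f_0,g_0$ are the normalized restrictions of $z_L$ to $A$ and of $z_R$ to $B$. Then $\|X_0-Z_L\|$ and $\|Y_0-\tilde Z_R\|$ are at most $\sqrt2e^{-x}$. Hence $\langle X_0Y_0\rangle\ge1-4e^{-2x}$.

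Put $m=\lceil\xi\rceil$. On chain 1, let $f_1$ be the unit vector uniform on the last $m$ even sites of $A$, and $g_1$ the unit vector uniform on the first $m$ odd sites of $B$. Set $X_1=c(f_1)$ and $Y_1=\pm\tilde c(g_1)$. With the appropriate sign, (24) and (25) with $r=\ell+4m$ give

$$
\langle X_1Y_1\rangle\ge C^{-1}e^{-x}/\sqrt x .
$$

The $X_i$ are anticommuting Hermitian unitaries, and so are the $Y_i$, which we may take real. Thus $U_i=X_iY_i$ commute, and $\frac14(1-U_0)(1-U_1)$ is a projector. Its partial transpose is $\frac14(1-U_0-U_1-U_0U_1)$. Positivity of the projector gives $\langle U_0U_1\rangle\ge\langle U_0\rangle+\langle U_1\rangle-1$. Therefore

$$
\mathcal N\ge\tfrac12\left(\langle U_0\rangle+\langle U_1\rangle-1\right).
$$

This proves the lower bound for $x\ge x_0$, with $x_0$ a large constant.

*Lower bound for $x\le x_0$.* We use a fast decreasing polynomial [19],

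$$
\mathcal K(E)=\prod_{j\ge1}\frac{2(-1)^{m_j}T_{2m_j+1}(E/2)}{(2m_j+1)E},\qquad m_j=\left\lfloor\frac{\ell}{12j^{3/2}}\right\rfloor .
$$

It has real zeros, degree at most $\ell/2$, and $\mathcal K(0)=1$. On $[-2,2]$ each factor has modulus at most $\min\{1,2/((2m_j+1)|E|)\}$. Hence $|\mathcal K(E)|\le2^{1-(\ell|E|/48)^{2/3}}$ there.

Now take

$$
p=\mathcal K(E)\,T_M(1+b-E),\qquad b=\sqrt{k_0}/n,\qquad M=\lceil\Lambda\sqrt n\rceil ,
$$

with a constant $\Lambda\ge1$ to be chosen. Define $p_1,p_2,F_1,G_1$ from this $p$ as in Sec. III B. The degrees are admissible for $\ell\ge\ell_0(\Lambda)$.

At $E_j$ the Chebyshev factor has modulus at most one. At $-E_j$ it is at most $\exp(C\Lambda\sqrt{1+nE_j})$, which the decay of $\mathcal K$ dominates. Thus (5) gives

$$
\|F_1\Omega\|\|G_1\Omega\|\le Cn^{-4},\qquad\|F_1\|\|G_1\|\le C_\Lambda n^{-4},
$$

with the first constant independent of $\Lambda$.

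For $y\le1/n$ we have $n\eta\le C$, and hence $W\ge(Cn)^{-1}$. The integral in (17) therefore gives $|\langle F_1G_1\rangle|\ge C^{-1}p(0)^2n^{-4}$, where $p(0)\ge\cosh(\Lambda k_0^{1/4})$. Fix $\Lambda$ so that $|\langle F_1G_1\rangle|\ge\|F_1\Omega\|\|G_1\Omega\|+n^{-4}$.

Finally, apply the argument for (13) to the positive part of $\rho^\Gamma$, with $X=F_1/\|F_1\|$ and $Y=\tilde G_1/\|G_1\|$. This gives

$$
|\langle XY\rangle|\le\mathcal N+\sqrt{(\|X\Omega\|^2+\mathcal N)(\|Y\Omega\|^2+\mathcal N)} .
$$

Since $|\langle XY\rangle|-\|X\Omega\|\|Y\Omega\|\ge1/C_\Lambda$, the negativity is bounded below by a positive constant. This proves Theorem 2. ∎

### E. Dependence on the anisotropy and the DM interaction

The ratio $N_*/\ell=4a/\ln\cosh a$ increases with $k$. It tends to $4$ as the Ising points are approached, and it diverges at the QPT. The DM interaction therefore increases $N_*$ when $|\gamma|<d$ and reduces it when $|\gamma|>d$. Near $\gamma=0$ we have $\xi\simeq d/|\gamma|$ and $a\simeq2/\sqrt\xi$, so that

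$$
N_*\simeq4\ell\sqrt\xi\simeq4\ell\,(1+D^2)^{1/4}|\gamma|^{-1/2}.\tag{26}
$$

The relative error $\Delta/N_*$ is small as soon as $\ell\gg\sqrt\xi$. Equation (26) thus holds even for blocks much shorter than the correlation length.

The equal mixture of the two Néel states has the threshold $N_*$, by Theorem 1(a). The additional range of the parity eigenstates is therefore due entirely to coherence between the two ordered states.

For $N=3\ell$, Eq. (12) shows that the entanglement peak at $\gamma=0$ has height of order one and width of order $\sqrt{1+D^2}/N$. This replaces the fitted exponent $0.98$ of Ref. [4] by $1/\nu=1$ for the exact ground state. Away from the peak the negativity decays at the rate $1/\xi$ in $\ell$, whereas the QRG formula (4) gives $4/\xi$.

## IV. CONCLUSIONS

We have located the length at which the end blocks of the XY chain with staggered DM interaction become exactly separable. It is $4\ell\operatorname{arccosh}(1/k)/\ln(1/k)$ in the Néel states and twice as large in the parity eigenstates, with an error that is logarithmic in $\ell$. Its coefficient diverges at the QPT with exponent $1/2$, although the correlation length diverges with exponent $1$. For three equal blocks we obtained the negativity up to constant factors throughout the critical region. The proofs apply to end blocks of odd open chains in zero field. They do not cover blocks in the bulk, and Theorem 1 does not give a sharp threshold when $\ell$ is of order $\sqrt\xi$ or smaller.
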